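\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of the radial equivalence]{A short proof of the
equivalence between radial solutions of non-homogeneous $p$-Laplacian
type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Siltakoski on the equation
\[
-|Du|^{q-2}\Delta_p^N u=f(|x|)\quad\text{in }B_R\subset\mathbb{R}^N .
\]
The theorem identifies its bounded radial viscosity supersolutions with
the bounded weak supersolutions of a weighted $q$-Laplace equation on
$(0,R)$, for all $p,q\in(1,\infty)$, $N\ge2$ and $f\in C[0,R)$. We show
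that both notions say that a certain flux is non-positive and
non-increasing. The proof needs no regularization of the supersolution,
no energy estimates and no theory of weighted Sobolev spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, $p,q\in(1,\infty)$ and $f\in C[0,R)$. This note concerns
radial supersolutions of
\begin{equation}\label{eq:pde}
Lu:=-|Du|^{q-2}\Delta_p^N u=f(|x|)\quad\text{in }B_R\subset\mathbb{R}^N,
\end{equation}
where
\[
\Delta_p^N u:=\Delta u+(p-2)|Du|^{-2}\langle D^2u\,Du,Du\rangle .
\]
The source $f$ may change sign. In general $L$ has no divergence
structure, so \eqref{eq:pde} is understood in the viscosity sense.

Following work of Parviainen and V\'azquez \cite{PV} on the parabolic
equation, Siltakoski \cite[Theorems 3.1 and 4.1]{S} proved that the
bounded radial viscosity supersolutions $u(x)=v(|x|)$ of \eqref{eq:pde}
correspond exactly to the bounded weak supersolutions $v$ of
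\begin{equation}\label{eq:ode}
-\kappa\Delta_q^d v:=-\kappa r^{1-d}\big(r^{d-1}|v'|^{q-2}v'\big)'=f
\quad\text{in }(0,R),
\end{equation}
where
\[
\kappa:=\frac{p-1}{q-1},\qquad d:=\frac{(N-1)(q-1)}{p-1}+1>1 .
\]
Our purpose is to give a short and self-contained proof of this result
under the same hypotheses. Its two halves are Theorems
\ref{thm:weak-visc} and \ref{thm:visc-weak} below.

A computation with smooth functions explains the idea. At a point where
$D\psi$ is a non-zero multiple of $e_1$, we have
\begin{equation}\label{eq:e1}
L\psi=-|D_1\psi|^{q-2}\Big((p-1)D_{11}\psi+\sum_{i=2}^N D_{ii}\psi\Big).
\end{equation}
Set $\Phi(t):=\kappa|t|^{q-2}t$, an increasing homeomorphism of
$\mathbb{R}$, and define the \emph{flux} of a function $\phi$, wherever
$\phi'(r)$ exists, by
\[
J_\phi(r):=r^{d-1}\Phi(\phi'(r))+F(r),\qquad
F(r):=\int_0^r f(s)s^{d-1}\,ds .
\]
Let $\psi(x)=\phi(|x|)$, where $\phi$ is $C^2$ near $r>0$ and
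$\phi'(r)\ne0$. Since $\kappa(q-1)=p-1$ and $\kappa(d-1)=N-1$, formula
\eqref{eq:e1} gives
\begin{equation}\label{eq:radial}
\begin{split}
L\psi(re_1)&=-|\phi'|^{q-2}\Big((p-1)\phi''+\frac{N-1}{r}\phi'\Big)\\
&=-\big(\Phi(\phi')\big)'-\frac{d-1}{r}\Phi(\phi')
=f(r)-r^{1-d}J_\phi'(r).
\end{split}
\end{equation}
So the flux of a supersolution should be non-increasing, starting from
the value $0$ at the origin. We show that both notions of supersolution
are indeed equivalent to the condition
\begin{equation}\label{eq:M}
J_v\text{ is non-positive and non-increasing on a set of full measure
in }(0,R).\tag{M}
\end{equation}

For weak supersolutions this is little more than an integration by
parts. The viscosity inequality follows from \eqref{eq:M} because
$J_v-J_\phi$ has the sign of $(v-\phi)'$. To derive \eqref{eq:M} from
the viscosity inequality, we compare $v$ with the explicit functions
whose flux is affine and increasing, much as one compares a concave
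function with convex parabolas. These functions need not be admissible
test functions at their critical points, and there may be many such
points. A short lemma on translations removes this difficulty, and the
same lemma handles vanishing gradients in the other direction.

The only earlier proof known to us is the one in \cite{S}. It passes
from viscosity to weak supersolutions by the method of Julin and
Juutinen \cite{JJ}. This involves inf-convolution, Alexandrov's theorem,
mollification, a further regularization when $q\le2$, a Caccioppoli
estimate and a compactness argument in a weighted Sobolev space. The
other direction rests on weak comparison principles, on the density of
smooth functions in that space, and on an equivalence of definitions
quoted from \cite{AR}. We use none of these results, and we treat all
$q>1$ at once. Beyond calculus, we need only two facts about functions
of one variable: Lipschitz functions are integrals of their derivatives,
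and a locally integrable function has a non-positive distributional
derivative exactly when it agrees a.e.\ with a non-increasing function.

Several of the ideas have a history. Comparison with solutions is the
route to equivalence taken by Juutinen, Lindqvist and Manfredi
\cite{JLM} for the $p$-Laplacian. In one variable it goes back to the
generalized convexity of Beckenbach \cite{B} and Peixoto \cite{P}.
Birindelli and Demengel \cite{BD12} used comparison on intervals to
prove the regularity of radial solutions, and our test function at the
origin appears in their paper. Translating a test function to avoid its
critical points is a device of Chen, Giga and Goto \cite{CGG}, used for
equations like \eqref{eq:pde} in \cite{DFQ,BD12,AR}. Lemma
\ref{lem:translation} is a version of it. Lemma \ref{lem:V} is a variant
of the equivalence, shown in \cite{AR}, with the definition of
\cite{BD04}. What we add is the reduction of the theorem to
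\eqref{eq:M}, and the observation that translation also applies to the
explicit comparison functions, which in general are only $C^1$.

In Section 2 we recall the two definitions and reformulate each of them.
Sections 3 and 4 contain the two implications.

\section{Preliminaries}

\subsection{Viscosity solutions}

\begin{defn}\label{def:visc}
Let $u:B_R\to\mathbb{R}$ be bounded and lower semicontinuous. We call
$u$ a \emph{viscosity supersolution} of \eqref{eq:pde} if
\begin{equation}\label{eq:visc}
\limsup_{x_0\ne y\to x_0}L\varphi(y)\ge f(|x_0|)
\end{equation}
for every $x_0\in B_R$ and every $\varphi\in C^2$ with
$\varphi(x_0)=u(x_0)$ such that $\varphi<u$ and $D\varphi\ne0$ in a
punctured neighborhood of $x_0$. We call $u$ a \emph{subsolution} if
$-u$ is a supersolution with source $-f$, and a \emph{solution} if it is
both.
\end{defn}

This is \cite[Definition 2.1]{S}. As usual, and as in the proofs of
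\cite{S}, the conditions on $\varphi$ are imposed near $x_0$. The next
lemma is our tool for dealing with vanishing gradients. We use it with
$n=N$ and with $n=1$.

\begin{lem}[Translation lemma]\label{lem:translation}
Let $K\subset\mathbb{R}^n$ be a closed ball, let $u:K\to\mathbb{R}$ be
lower semicontinuous and let $\varphi$ be $C^1$ in a neighborhood of
$K$. Suppose that the minimum of $u-\varphi$ over $K$ is attained at
$x_0$ and is not attained on $\partial K$. Then at least one of the
following holds.
\begin{enumerate}
\item[(a)] There are $t_j\to0$ in $\mathbb{R}^n$ and interior points
$x_j$ of $K$ such that $x_j$ minimizes $u-\varphi(\cdot+t_j)$ over $K$
and $D\varphi(x_j+t_j)\ne0$.
\item[(b)] At $x_0$, the function $u$ has a local minimum and $\varphi$
has a local maximum.
\end{enumerate}
\end{lem}

\begin{proof}
For small $t$, let $m(t)$ be the minimum of $u-\varphi(\cdot+t)$ over
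$K$, attained at $x_t$. Since $\varphi(\cdot+t)\to\varphi$ uniformly as
$t\to0$, the point $x_t$ is interior when $t$ is small. If (a) fails,
then $D\varphi(x_t+t)=0$ for all $t$ in some ball $B_\delta$. Hence, for
$s,t\in B_\delta$,
\[
m(s)-m(t)\le\varphi(x_t+t)-\varphi(x_t+s)\le|s-t|\,\omega(|s-t|),
\]
where $\omega$ is a modulus of continuity of $D\varphi$ near $K$.
Exchanging $s$ and $t$, we see that $Dm\equiv0$, so $m$ is constant in
$B_\delta$. Therefore
\[
u(x)-\varphi(y)\ge m(y-x)=m(0)=u(x_0)-\varphi(x_0)
\]
for all $x,y$ near $x_0$. Taking first $y=x_0$ and then $x=x_0$ gives
(b).
\end{proof}

\begin{lem}\label{lem:V}
A bounded lower semicontinuous function $u$ is a viscosity supersolution
of \eqref{eq:pde} if and only if the following hold at every
$x_0\in B_R$.
\begin{enumerate}
\item[(V1)] If $\psi$ is $C^2$ near $x_0$, $D\psi(x_0)\ne0$ and $u-\psi$
has a local minimum at $x_0$, then $L\psi(x_0)\ge f(|x_0|)$.
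\item[(V2)] If $u$ has a local minimum at $x_0$, then $f(|x_0|)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a supersolution. For (V1), use the test function
$\psi(x)-\psi(x_0)+u(x_0)-|x-x_0|^4$. For (V2), use
$\varphi(x)=u(x_0)-|x-x_0|^k$ with $k>\max\{2,q/(q-1)\}$, for which
$|L\varphi(y)|\le C|y-x_0|^{k(q-1)-q}\to0$ as $y\to x_0$.

Conversely, assume (V1) and (V2), and let $\varphi$ and $x_0$ be as in
Definition \ref{def:visc}. If $D\varphi(x_0)\ne0$, then \eqref{eq:visc}
follows from (V1) by continuity. So let $D\varphi(x_0)=0$, and apply
Lemma \ref{lem:translation} in a small ball $K$ centered at $x_0$.

In case (a) we have $x_j\to x_0$, because $x_0$ is the only minimizer of
the lower semicontinuous function $u-\varphi$ in $K$. The points
$y_j:=x_j+t_j$ tend to $x_0$, and they differ from $x_0$ since
$D\varphi(y_j)\ne0$. By (V1) we have $L\varphi(y_j)\ge f(|x_j|)$, which
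gives \eqref{eq:visc}.

In case (b) we have $f(|x_0|)\le0$ by (V2). The local maximum of
$\varphi$ at $x_0$ is strict, since there are no other critical points
nearby. Hence, as $\varepsilon\downarrow0$, the function
$\varphi(y)-\varepsilon\,y\cdot e_1$ has local maximum points
$y_\varepsilon\to x_0$. At these points $D\varphi=\varepsilon e_1$ and
$D^2\varphi\le0$. Thus $y_\varepsilon\ne x_0$, and
$L\varphi(y_\varepsilon)\ge0\ge f(|x_0|)$ by \eqref{eq:e1}.
\end{proof}

\subsection{Weak solutions}

We write $v\in W^{1,q}(r^{d-1},(0,R'))$ if $v$ has a weak derivative in
$(0,R')$ and $\int_0^{R'}(|v|^q+|v'|^q)r^{d-1}\,dr<\infty$. The
following is \cite[Definition 2.2]{S}.

\begin{defn}\label{def:weak}
A function $v$ that belongs to $W^{1,q}(r^{d-1},(0,R'))$ for every
$R'\in(0,R)$ is a \emph{weak supersolution} of \eqref{eq:ode} if
\begin{equation}\label{eq:weak}
\int_0^R\big(\Phi(v')\eta'-f\eta\big)r^{d-1}\,dr\ge0
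\quad\text{whenever }0\le\eta\in C_0^\infty(-R,R).
\end{equation}
\end{defn}

Note that $\eta$ need not vanish at the origin. Being weakly
differentiable, a weak supersolution has a representative that is
locally absolutely continuous in $(0,R)$.

\begin{lem}\label{lem:flux}
Let $v$ be bounded and locally absolutely continuous in $(0,R)$. Then
$v$ is a weak supersolution of \eqref{eq:ode} if and only if
\eqref{eq:M} holds. In that case the limit $v(0+)$ exists.
\end{lem}

\begin{proof}
We first check that \eqref{eq:M} implies the required integrability. Fix
$R'<R$. By \eqref{eq:M}, the flux is essentially bounded in $(0,R')$, so
$r^{d-1}|v'|^{q-1}\le C$ a.e.\ there. Moreover, $J_v\le0$ gives
$\Phi(v')\le-r^{1-d}F\le r\max_{[0,R']}|f|$, so $v'\le C_1$ a.e.\ in
$(0,R')$ for some $C_1>0$. Consequently
\[
\int_s^{R'}|v'|\,dr\le\int_s^{R'}(2C_1-v')\,dr\le2C_1R'+2\sup|v|
\quad\text{for }0<s<R'.
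\]
Thus $v'\in L^1(0,R')$. It follows that $v(0+)$ exists and that
$r^{d-1}|v'|^q\le C|v'|$ is integrable in $(0,R')$.

In both directions we may therefore assume that
$v\in W^{1,q}(r^{d-1},(0,R'))$ for all $R'<R$. Then $J_v$, extended by
zero to $(-R,0]$, is locally integrable in $(-R,R)$. Since $F(0)=0$,
integration by parts shows that the integral in \eqref{eq:weak} equals
$\int_{-R}^RJ_v\eta'\,dr$. So \eqref{eq:weak} holds exactly when the
extended flux agrees a.e.\ with a non-increasing function in $(-R,R)$,
and this is \eqref{eq:M}.
\end{proof}

\section{Weak supersolutions are viscosity supersolutions}

Since a weak supersolution is only defined almost everywhere, the
statement involves the representative
\[
v_*(r):=\operatorname*{ess\,lim\,inf}_{(0,R)\ni s\to r}v(s),
\qquad r\in[0,R).
\]

\begin{thm}\label{thm:weak-visc}
If $v$ is a bounded weak supersolution of \eqref{eq:ode}, then
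$u(x):=v_*(|x|)$ is a viscosity supersolution of \eqref{eq:pde} in
$B_R$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:flux} we may assume that $v=v_*$ is continuous in
$[0,R)$, is locally absolutely continuous in $(0,R)$, and satisfies
\eqref{eq:M} on a set $E$ of full measure. We verify (V1) and (V2) at a
point $x_0\in B_R$. Write $r_0:=|x_0|$.

\textbf{(Step 1)} Suppose that $\phi$ is $C^1$ near $r_0$ and that
$v-\phi$ has a local minimum at $r_0$ relative to $[0,R)$. Then
$(v-\phi)'$ cannot be negative a.e.\ in a right neighborhood of $r_0$.
So there are $s\in E$, $s>r_0$, arbitrarily close to $r_0$, with
$J_\phi(s)\le J_v(s)$. If $r_0>0$, there are likewise $r\in E$, $r<r_0$,
arbitrarily close to $r_0$, with $J_v(r)\le J_\phi(r)$. By \eqref{eq:M},
these points satisfy
\begin{equation}\label{eq:touch}
J_\phi(s)\le0\quad\text{if }r_0=0,\qquad
J_\phi(s)\le J_\phi(r)\quad\text{if }r_0>0 .
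\end{equation}

If $u$ has a local minimum at $x_0$, we may take $\phi=0$. Then
$J_\phi=F$, and \eqref{eq:touch} rules out $f(r_0)>0$. This proves (V2).

\textbf{(Step 2)} Let $\psi$ be as in (V1). If $x_0=0$, take
$\phi(s):=\psi(sD\psi(0))$ in Step 1. As $s\downarrow0$, we have
$s^{1-d}J_\phi(s)\to\Phi(|D\psi(0)|^2)>0$, contrary to \eqref{eq:touch}.
Hence $r_0>0$, and after a rotation $x_0=r_0e_1$.

Since $u$ is radial, for each $i\ge2$ the function
$\theta\mapsto\psi(r_0\cos\theta\,e_1+r_0\sin\theta\,e_i)$ has a local
maximum at $0$. Its first two derivatives give (cf.\
\cite[Lemma 3.3]{S})
\[
D_i\psi(x_0)=0,\qquad D_{ii}\psi(x_0)\le\frac{1}{r_0}D_1\psi(x_0).
\]
Now take $\phi(s):=\psi(se_1)$ in Step 1. Then $\phi'(r_0)\ne0$, so
$J_\phi$ is $C^1$ near $r_0$, and \eqref{eq:touch} yields
$J_\phi'(r_0)\le0$. By \eqref{eq:e1} and \eqref{eq:radial},
\begin{align*}
L\psi(x_0)&\ge-|\phi'(r_0)|^{q-2}
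\Big((p-1)\phi''(r_0)+\frac{N-1}{r_0}\phi'(r_0)\Big)\\
&=f(r_0)-r_0^{1-d}J_\phi'(r_0)\ge f(r_0).\qedhere
\end{align*}
\end{proof}

\section{Viscosity supersolutions are weak supersolutions}

We turn to the converse.

\begin{thm}\label{thm:visc-weak}
If $u$ is a bounded radial viscosity supersolution of \eqref{eq:pde} in
$B_R$, then $v(r):=u(re_1)$ is a weak supersolution of \eqref{eq:ode}.
Moreover, $v$ is locally Lipschitz in $(0,R)$ and continuous in $[0,R)$,
so that $v=v_*$.
\end{thm}

The comparison and uniqueness results of
\cite[Lemma 4.2 and Corollary 4.3]{S} follow in an explicit form.

\begin{cor}
If $v(|x|)$ is a bounded viscosity supersolution and $w(|x|)$ is a
bounded viscosity subsolution of \eqref{eq:pde}, then $v-w$ is
non-increasing in $[0,R)$. Every bounded radial viscosity solution $u$
satisfies
\[
u(x)=u(0)-\int_0^{|x|}\Phi^{-1}\big(r^{1-d}F(r)\big)\,dr .
\]
\end{cor}

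\begin{proof}
Theorem \ref{thm:visc-weak} and Lemma \ref{lem:flux}, applied to $(v,f)$
and $(-w,-f)$, give $J_v\le0\le J_w$ a.e. Hence $v'\le w'$ a.e., and the
flux of a solution vanishes a.e.
\end{proof}

The comparison functions for the proof of Theorem \ref{thm:visc-weak}
are as follows. Given an affine function $\ell$ with positive slope, set
\[
A(r):=r^{1-d}\big(\ell(r)-F(r)\big),\qquad
h_\ell(r):=\int_{R/2}^r\Phi^{-1}(A(s))\,ds ,
\]
so that $\Phi(h_\ell')=A$ and $J_{h_\ell}=\ell$. Both $A$ and $h_\ell$
belong to $C^1(0,R)$, and $h_\ell$ is $C^2$ on the open set where
$h_\ell'\ne0$. Differentiating $r^{d-1}A+F=\ell$ gives
\begin{equation}\label{eq:strict}
A'(r)+\frac{d-1}{r}A(r)+f(r)>0\quad\text{for all }r\in(0,R).
\end{equation}

\begin{lem}[Minimum principle]\label{lem:min}
Let $v$ be as in Theorem \ref{thm:visc-weak} and let $\ell$ be affine
with positive slope. Then the minimum of $v-h_\ell$ over any interval
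$[a,b]\subset(0,R)$ is attained at an endpoint.
\end{lem}

\begin{proof}
Write $h=h_\ell$. By lower semicontinuity the minimum is attained at
some point $r_0$. If it is not attained at an endpoint, then Lemma
\ref{lem:translation} applies to $v$ and $h$ in $K=[a,b]$.

In case (a) we obtain $t_j\to0$ and $r_j\in(a,b)$ such that
$h'(r_j+t_j)\ne0$ and $u(x)-h(|x|+t_j)$ has a local minimum at $r_je_1$.
By (V1) and \eqref{eq:radial},
\[
-A'(r_j+t_j)-\frac{d-1}{r_j}A(r_j+t_j)\ge f(r_j).
\]
A subsequence of $(r_j)$ converges in $[a,b]$, and in the limit we
contradict \eqref{eq:strict}.

In case (b), $u$ has a local minimum at $r_0e_1$, so $f(r_0)\le0$ by
(V2). Also $h$ has a local maximum at $r_0$, so $A(r_0)=0$. Now
\eqref{eq:strict} gives $A'(r_0)>0$. Hence $h'=\Phi^{-1}(A)>0$
immediately to the right of $r_0$, which is impossible at a local
maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visc-weak}]
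We show that $v$ is locally Lipschitz and satisfies \eqref{eq:M}.

\textbf{(Step 1)} Fix $0<a_0<a<b<b_0<R$. For $c>0$, let $h_\pm$ be the
function $h_\ell$ with $\ell(r)=r\pm c$. As $c\to\infty$, we have
$h_\pm'\to\pm\infty$ uniformly in $[a_0,b_0]$. Since $v$ is bounded, we
can fix $c$ so large that
\[
v-h_+<(v-h_+)(a_0)\quad\text{and}\quad v-h_-<(v-h_-)(b_0)
\quad\text{in }[a,b].
\]
Let $a\le r<s\le b$. By Lemma \ref{lem:min}, the minimum of $v-h_+$ over
$[a_0,s]$ is then attained at $s$, and the minimum of $v-h_-$ over
$[r,b_0]$ is attained at $r$. Therefore
\[
h_-(s)-h_-(r)\le v(s)-v(r)\le h_+(s)-h_+(r).
\]
Thus $v$ is locally Lipschitz in $(0,R)$, and the set $E\subset(0,R)$
where it is differentiable has full measure.

\textbf{(Step 2)} Suppose that $J_v(a)<J_v(b)$ for some $a<b$ in $E$.
Choose an affine $\ell$ with
\[
J_v(a)<\ell(a)<\ell(b)<J_v(b).
\]
Then $(v-h_\ell)'(a)<0<(v-h_\ell)'(b)$, so neither endpoint minimizes
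$v-h_\ell$ over $[a,b]$. This contradicts Lemma \ref{lem:min}. Hence
$J_v$ is non-increasing on $E$.

\textbf{(Step 3)} It remains to consider the origin. We cannot have
\begin{equation}\label{eq:cone}
v(r)\ge v(0)+2r\quad\text{for all small }r>0 .
\end{equation}
Otherwise $u(x)-x_1-Mx_1^2$ would have a local minimum at $0$ for every
$M>0$, and (V1) would give $-2(p-1)M\ge f(0)$, which fails for large
$M$.

Suppose that $J_v(b)>0$ for some $b\in E$. By Step 2 and since $d>1$,
\[
\Phi(v'(r))\ge r^{1-d}\big(J_v(b)-F(r)\big)\to\infty
\quad\text{as }r\to0,\ r\in E .
\]
Hence $v(r)\ge v(s)+2(r-s)$ whenever $0<s<r$ and $r$ is small. Letting
$s\to0$ and using lower semicontinuity, we obtain \eqref{eq:cone}, a
contradiction. So $J_v\le0$ on $E$, and \eqref{eq:M} holds.

By Lemma \ref{lem:flux}, $v$ is a weak supersolution and $v(0+)$ exists.
Finally, $v(0)\le v(0+)$ by lower semicontinuity, and strict inequality
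would again give \eqref{eq:cone}. Thus $v$ is continuous at $0$.
\end{proof}

\end{document}
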